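\documentclass[11pt,oneside,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[totalwidth=14.5cm,totalheight=22cm]{geometry}
\usepackage{hyperref}

\newtheorem{teo}{Theorem}[section]
\newtheorem{cor}[teo]{Corollary}
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{remark}
\newtheorem{oss}[teo]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathrm{Teich}(S)}
\newcommand{\ML}{\mathcal{ML}}
\newcommand{\GH}{\mathcal{GH}}
\newcommand{\II}{I\!I}
\DeclareMathOperator{\tr}{tr}

\title[Mixed boundary conditions in Anti-de Sitter geometry]{Mixed boundary conditions for \\ Anti-de Sitter 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a hyperbolic metric $m$ and a measured lamination $\lambda$ are the induced metric on one side, and the bending lamination on the other side, of the convex core of a globally hyperbolic $AdS_3$ manifold if and only if $i(\lambda,\nu)<\ell_m(\nu)$ for every non-zero measured lamination $\nu$. The manifold is then unique. We also treat smooth boundaries, where the data are an induced metric and a third fundamental form. By duality, this shows that a slab of $AdS_3$ spacetime between two expanding slices is determined by the metrics on the slices.
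\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Anti-de Sitter space $AdS_3$ is the model Lorentzian $3$-manifold of curvature $-1$. Fix a closed oriented surface $S$ of genus $\tau\geq2$. Mess \cite{Mess} showed that the globally hyperbolic maximal compact (GHMC) $AdS_3$ manifolds with Cauchy surface $S$ have much in common with quasi-Fuchsian manifolds. Their deformation space $\GH$ is $\T\times\T$. Each of them has a convex core, whose future and past boundaries carry hyperbolic metrics $m_+,m_-$ and bending laminations $\lambda_+,\lambda_-$.

On each side of the core one can try to prescribe either the metric or the lamination. This gives three boundary value problems. Diallo \cite{Diallo} realised every pair $(m_+,m_-)$. Bonsante and Schlenker \cite{BS} realised every filling pair $(\lambda_+,\lambda_-)$, and Prosanov, Schlenker and Smith \cite{PSS} recently proved that the realisation is unique, as Mess had conjectured. For smooth convex boundaries, Tamburelli \cite{Tam} realised any two induced metrics, or any two third fundamental forms, of curvature less than $-1$.

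This paper solves the third problem, in which one prescribes \emph{a metric on one side and a lamination on the other}. In hyperbolic geometry mixed data can be chosen independently on the two sides. This is due to Chen and Schlenker \cite{CS} for smooth boundaries, and to Lecuire and Mesbah (see \cite{Mesbah}) for laminations. We know of no earlier result in the Anti-de Sitter setting, where the answer turns out to be different: the two data must satisfy an inequality.

A negatively curved metric $g$ has a continuous length function $\ell_g$ on the space $\ML$ of measured laminations \cite{Otal}. For a lamination $\lambda$ we put $\ell_\lambda=i(\lambda,\cdot)$. If $a,b$ are metrics or laminations, we say that $a$ \emph{dominates} $b$, and write $a\succ b$, when $\ell_a(\nu)>\ell_b(\nu)$ for all $\nu\in\ML\setminus\{0\}$. Our main result is the following.

\medskip
\noindent{\bf Theorem \ref{core}.} {\it The map $M\mapsto(m_-,\lambda_+)$ is a homeomorphism from $\GH$ onto $\{(m,\lambda)\in\T\times\ML : m\succ\lambda\}$.}
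\medskip

In the smooth problem, duality turns the third fundamental form of a past-convex surface into the induced metric of a future-convex one. So we must place two metrics $g,g'$ on future-convex surfaces $\Sigma,\Sigma'$ of a single manifold. We call this a \emph{realisation} of $(g,g')$, and we say that it is \emph{nested} if $\Sigma'$ lies strictly in the past of $\Sigma$.

\medskip
\noindent{\bf Theorem \ref{smooth}.} {\it Let $g,g'$ be smooth metrics on $S$ with curvature less than $-1$.
\begin{enumerate}[(i)]
\item If $g\succ g'$, then $(g,g')$ has a realisation.
\item There is at most one nested realisation. If there is one, then $g\succ g'$.
\item If $\max K_{g'}<\min K_g$, then a realisation exists if and only if $g\succ g'$, and it is unique.
\end{enumerate}}
\medskip

Wheeler's thick sandwich problem \cite{BSW} asks whether two spatial geometries determine the vacuum spacetime between them. Part (ii) gives a positive answer in dimension $2+1$, with negative cosmological constant, for slices that expand in every direction.

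We now describe the steps of the proof. Existence rests on the idea of \cite{Tam}. The manifolds containing a surface with a given metric form a half-dimensional family in $\GH$. One shows that the intersection of two such families stays compact while the metrics are deformed, and computes the intersection number (mod $2$) in a Fuchsian configuration. Here both families come from the same side of the core, and compactness fails in general: for $g=g'$ the families coincide. Domination is the condition that restores it (Proposition \ref{compact}).

For uniqueness, we attach to a convex surface $\Sigma$ a Lagrangian subspace $L(\Sigma)\subset T_M\GH$ and prove that it turns monotonically as $\Sigma$ moves to the future (Lemma \ref{mono}). It never meets the subspace of a surface on the other side of the core (Proposition \ref{opposite}), so nested surfaces have transverse subspaces. A finite version of this monotonicity gives Theorem \ref{smooth}(ii). Monotonicity also makes the transversality uniform when the two surfaces tend to the convex core and to the initial singularity. This gives Theorem \ref{core}.

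Several ideas are borrowed. Monotone paths of Lagrangians belong to symplectic Sturm theory \cite{Arnold}. The inequality in Proposition \ref{unique} is the one in Herglotz's proof of the rigidity of ovaloids. Approximating the core by surfaces of constant curvature is the approach of Dular and Schlenker \cite{DS1}, who have since also settled the induced metric problem for hyperbolic convex cores \cite{DS2}. Rigidity for surfaces on opposite sides is the input needed by the strategy of \cite{DS1}, which \cite{PSS} follows, and we claim no novelty for the statements in Section \ref{sec:opposite}. We include a proof, in the spirit of Schlenker's use of the projective model \cite{Sch} and of the index argument of He and Schramm \cite{HS}.

\subsection*{Outline of the paper}
Section \ref{sec:ads} recalls the geometry of convex surfaces in $AdS_3$ manifolds. Section \ref{sec:emb} studies isometric embeddings and the subspaces $L(\Sigma)$. Section \ref{sec:param} states the results. Sections \ref{sec:opposite} and \ref{sec:nested} compare surfaces on opposite sides and on the same side of the core. Section \ref{sec:compact} contains the compactness argument, and the main theorems are proved in Section \ref{sec:proof}. Results of \cite{Tam} are numbered as in its arXiv version.

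\section{Anti-de Sitter manifolds and convex surfaces}\label{sec:ads}

We view $AdS_3$ as the set of negative lines in $\R^{2,2}$. The identity component of its isometry group is $G=PSL(2,\R)\times PSL(2,\R)$, with Lie algebra $\mathfrak g=\Lambda^2\R^{2,2}$, and its boundary is $\R\mathbb P^1\times\R\mathbb P^1$. Put $\Gamma=\pi_1(S)$ and $d=6\tau-6$.

By \cite{Mess}, a manifold $M\in\GH$ is determined by its holonomy $(\rho_l,\rho_r)$, which is an arbitrary pair of Fuchsian representations. Let $h_l,h_r$ be the corresponding hyperbolic metrics. The limit set $\Lambda$ is the graph of the circle homeomorphism conjugating $\rho_l$ to $\rho_r$. The universal cover of $M$ is the set of points whose dual plane misses $\Lambda$, and the convex core is the quotient of the convex hull of $\Lambda$. Writing $E_l,E_r$ for left and right earthquakes, we have
\begin{equation}\label{quake}
h_l=E_l^{\lambda_+}(m_+)=E_r^{\lambda_-}(m_-),\qquad h_r=E_r^{\lambda_+}(m_+)=E_l^{\lambda_-}(m_-).
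\end{equation}
By Thurston's earthquake theorem, both $(m_+,\lambda_+)$ and $(m_-,\lambda_-)$ are homeomorphisms from $\GH$ to $\T\times\ML\cong\R^d\times\R^d$.

Let $\Sigma\subset M$ be a smooth space-like Cauchy surface. We lift it to an equivariant map $\sigma:\tilde S\to\R^{2,2}$ with $\langle\sigma,\sigma\rangle=-1$. Let $N$ be the future unit normal and define $B$ by $dN=d\sigma\circ B$. The curvature of $\Sigma$ is $K=-1-\det B$. We call $\Sigma$ \emph{future-convex} if $B>0$, \emph{past-convex} if $B<0$, and \emph{convex} in either case.

The following facts are standard \cite{BBZ}. Future-convex surfaces lie strictly in the past of the core, and past-convex ones strictly in its future. The slab between two surfaces of opposite types lifts to a convex subset of $\R\mathbb P^3$, whose closure is obtained by adding $\Lambda$. The tangent planes of a convex surface miss $\Lambda$. The map $N$ parameterises a convex surface $\Sigma^*\subset M$ of the opposite type, called the \emph{dual} of $\Sigma$. Its metric is the third fundamental form of $\Sigma$, its future normal is $-\sigma$, and its curvature is $K^*=-K/(K+1)$, a decreasing function of $K$.

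A \emph{forward family} is a smooth family of convex surfaces, parameterised so that $\dot\sigma=\psi N$ with $\psi>0$. Along such a family,
\begin{equation}\label{flow}
\dot g=2\psi\,\II,\qquad \dot N=-\psi\sigma+\operatorname{grad}\psi,\qquad \dot B=\operatorname{Hess}\psi-\psi(1+B^2),
\end{equation}
where $\II=g(B\cdot,\cdot)$. The second formula shows that the dual surfaces also form a forward family.

\begin{teo}[\cite{BBZ}]\label{bbz}
For every $\kappa<-1$, the manifold $M$ contains a unique future-convex surface $\Sigma_\kappa$ of constant curvature $\kappa$. These surfaces foliate the past of the convex core. The same holds with time reversed.
\end{teo}

By \eqref{flow}, the linearisation of $\log\det B$ is $\psi\mapsto\tr(B^{-1}\operatorname{Hess}\psi)-\psi\tr(B+B^{-1})$. The maximum principle shows that this operator is invertible. Hence $\Sigma_\kappa$ depends smoothly on $(M,\kappa)$, and it also shows that $(\Sigma_\kappa)$ is a forward family. A future-convex surface with $\kappa_1\le K\le\kappa_2$ lies between $\Sigma_{\kappa_1}$ and $\Sigma_{\kappa_2}$ \cite[Proposition 5.4]{Tam}.

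\begin{teo}[{\cite[Section 6]{BMS}, \cite{Bel}}]\label{limits}
The length of a closed curve $\gamma$ on $\Sigma_\kappa$ tends to $\ell_{m_-}(\gamma)$ as $\kappa\to-1$, and to $i(\lambda_+,\gamma)$ as $\kappa\to-\infty$.
\end{teo}

Here and below, lengths are those of geodesic representatives. By \eqref{flow} they increase with $\kappa$. So, by Dini's theorem, both limits are locally uniform in $M$.

\begin{lemma}\label{interp}
Let $\Sigma',\Sigma$ be future-convex, with $\Sigma'$ strictly in the past of $\Sigma$. Then there is a forward family from $\Sigma'$ to $\Sigma$.
\end{lemma}

\begin{proof}
Call a function \emph{good} if its Hessian is positive definite and its differential is negative on future-directed causal vectors. The level sets of a good function are space-like and future-convex. Convex combinations and regularised maxima of good functions are good. If $T$ is the time function of a foliation by future-convex surfaces, then $e^{-CT}$ is good on any given compact set for $C$ large.

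Suppose first that $\Sigma$ is a leaf of such a foliation, covering the slab $R$ between $\Sigma'$ and $\Sigma$. We obtain a good function $u$ on $R$ vanishing on $\Sigma$. The surfaces equidistant from $\Sigma'$ give a good function $u_0$ on a collar of $\Sigma'$, vanishing on $\Sigma'$. Take $c>\max u$ and $\epsilon$ small. A regularised maximum of $u_0$ and $\epsilon(u-c)$ equals $u_0$ near $\Sigma'$ and equals $\epsilon(u-c)$ near the other end of the collar. It therefore extends to a good function $u'$ on $R$ vanishing on $\Sigma'$. We have $u\ge0\ge u'$ and $u-u'>0$. Thus the zero sets of $(1-t)u'+tu$ form the required family.

In general, choose $\kappa$ smaller than the curvatures of $\Sigma$ and $\Sigma'$. Then $\Sigma^*$ has curvature less than $\kappa^*$, so it lies strictly in the future of the constant curvature surface $(\Sigma_\kappa)^*$. The first case, with time reversed, gives a forward family from $(\Sigma_\kappa)^*$ to $\Sigma^*$. Its dual is a forward family from $\Sigma_\kappa$ to $\Sigma$. This family foliates a slab containing $\Sigma'$, so the first case applies.
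\end{proof}

\begin{cor}\label{lengths}
In the situation of Lemma \ref{interp}, the induced metrics $g'$ and $g$ satisfy
$m_-\succ g\succ g'\succ\lambda_+$.
\end{cor}

\begin{proof}
By \eqref{flow}, the metric increases strictly along a forward family of future-convex surfaces. This gives $g\succ g'$. For the other two relations, compare with surfaces $\Sigma_\kappa$ and use Theorem \ref{limits}.
\end{proof}

Since every future-convex surface has others in its past and in its future, its metric $g$ always satisfies $m_-\succ g\succ\lambda_+$.

\section{Equivariant isometric embeddings}\label{sec:emb}

Let $g$ be a metric on $S$ with curvature less than $-1$. We denote by $I(S,g)^-$ the space of future-convex equivariant isometric embeddings of $(S,g)$ in $AdS_3$, modulo $G$, and by $I(S,g)^+$ the space of past-convex ones. An embedding is determined by its shape operator $B$. The holonomy defines maps $\phi_g^\pm:I(S,g)^\pm\to\GH$.

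\begin{teo}[{\cite[Lemmas 2.2 and 2.3, Proposition 5.1, Corollary 5.8]{Tam}}]\label{tam}
The linearised Gauss--Codazzi operator is elliptic and surjective, and $I(S,g)^\pm$ is a manifold of dimension $d$. For a smooth path $(g_t)_{t\in[0,1]}$, the union of the spaces $I(S,g_t)^\pm$ is a manifold with boundary, on which the holonomy map is smooth and proper.
\end{teo}

We identify $T_M\GH$ with $H^1(\Gamma,\mathfrak g)$, whose elements are classes of closed equivariant $\mathfrak g$-valued $1$-forms on $\tilde S$. The exterior product $\mathfrak g\times\mathfrak g\to\Lambda^4\R^{2,2}\cong\R$ is an invariant non-degenerate pairing. So
\[
\omega([\alpha],[\beta])=\int_S\alpha\wedge\beta
\]
is a symplectic form. We normalise it by $\sigma\wedge N\wedge e_1\wedge e_2=1$, where $(e_1,e_2)$ is a positive orthonormal tangent frame.

Consider a tangent vector to $I(S,g)^\pm$ at a surface $\Sigma$, with first variations $\dot\sigma$, $\dot N$ and $b=\dot B$. The frame $(\sigma,N,e_1,e_2)$ stays orthonormal. Hence there is a map $Y:\tilde S\to\mathfrak g$ with
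\[
\dot\sigma=Y\sigma,\qquad d\dot\sigma=Y\,d\sigma,\qquad\dot N=YN .
\]
It satisfies $Y(\gamma s)=\gamma_*Y(s)+c(\gamma)$, where the cocycle $c$ is the variation of the holonomy. Differentiating gives $dY\,\sigma=0$, $dY\wedge d\sigma=0$ and $dY\,N=d\sigma\circ b$. The second equation says that $dY$ has no component of rotation about $N$. Therefore
\begin{equation}\label{stress}
dY=N\wedge b ,
\end{equation}
where $b$ is read as a $1$-form with values in $T\Sigma\subset\R^{2,2}$. We let $L(\Sigma)\subset T_M\GH$ be the image of $d\phi_g^\pm$, that is, the space of classes $[N\wedge b]$.

\begin{lemma}\label{lag}
The map $\phi_g^\pm$ is an immersion, and $L(\Sigma)$ is Lagrangian.
\end{lemma}

\begin{proof}
Since $N\wedge N=0$, the space $L(\Sigma)$ is isotropic. Suppose that $[N\wedge b]=0$. After adding a constant to $Y$ we may assume $c=0$, so $\dot\sigma=V+fN$ descends to $S$. The variation is isometric, so $\nabla V=-fB+\theta J$ for some function $\theta$, where $J$ is the rotation by $\pi/2$. Bochner's formula gives
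\[
\int_SK|V|^2=2\int_S\det\nabla V=2\int_S(f^2\det B+\theta^2)\ge0 .
\]
As $K<0$, we get $V=0$, then $f=0$, and so $b=0$. Hence $\dim L(\Sigma)=d$.
\end{proof}

Let $E,P$ be transverse Lagrangians. A Lagrangian transverse to $P$ is the graph of a linear map $A:E\to P$ such that the bilinear form $A(u,u'):=\omega(u,Au')$ is symmetric.

\begin{lemma}\label{mono}
Let $(\Sigma_t)$ be a forward family in $M$ such that every $L(\Sigma_t)$ is transverse to $P$. Write $L(\Sigma_t)$ as the graph of $A_t:E\to P$. Then the form $\dot A_t$ is positive definite.
\end{lemma}

\begin{proof}
By Theorem \ref{tam} and Lemma \ref{lag}, $L(\Sigma_t)$ depends smoothly on $t$. Fix $u\neq0$ and write $v_t=u+A_tu=[N_t\wedge b_t]$. Then $\dot A_t(u,u)=\omega(v_t,\dot v_t)$, and $\dot v_t$ is represented by $\dot N\wedge b+N\wedge\dot b$. The second term has zero product with $N\wedge b$. In the first we substitute \eqref{flow}. The part containing $\operatorname{grad}\psi$ contributes nothing, because it involves the product of three tangent vectors. We are left with
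\[
\dot A_t(u,u)=-\int_S\psi\,(N\wedge b)\wedge(\sigma\wedge b)=-2\int_S\psi\det b\;dA .
\]
The Gauss equation gives $\tr(B^{-1}b)=0$. Since $b$ is self-adjoint and $B$ is definite, $\det b<0$ wherever $b\ne0$.
\end{proof}

\section{Parameterisation by mixed data}\label{sec:param}

We can now state our results.

\begin{teo}\label{core}
The map $\Phi:M\mapsto(m_-,\lambda_+)$ is a homeomorphism from $\GH$ onto
\[
\mathcal U=\{(m,\lambda)\in\T\times\ML: m\succ\lambda\}.
\]
\end{teo}

A \emph{realisation} of $(g,g')$ is a point of $I(S,g)^-\times I(S,g')^-$ at which $\phi_g^-$ and $\phi_{g'}^-$ agree. It consists of a manifold $M$ and two future-convex surfaces $\Sigma,\Sigma'\subset M$.

\begin{teo}\label{smooth}
Let $g,g'$ be smooth metrics on $S$ with curvature less than $-1$.
\begin{enumerate}[(i)]
\item If $g\succ g'$, then $(g,g')$ has a realisation.
\item There is at most one nested realisation. If there is one, then $g\succ g'$.
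\item If $\max K_{g'}<\min K_g$, then a realisation exists if and only if $g\succ g'$, and it is unique.
\end{enumerate}
\end{teo}

For example, let $h,h'$ be hyperbolic metrics and $\kappa'<\kappa<-1$. Then $h/|\kappa|$ and $h'/|\kappa'|$ occur on two leaves of the foliation of Theorem \ref{bbz} exactly when Thurston's distance $\log\sup_\gamma(\ell_{h'}(\gamma)/\ell_h(\gamma))$ is less than $\frac12\log(\kappa'/\kappa)$.

Replacing one of the two surfaces by its dual gives the smooth mixed problem.

\begin{cor}
Let $g,g^*$ be metrics with curvature less than $-1$, one of which dominates the other. Then there is an $AdS_3$ structure on $S\times[0,1]$, with space-like strictly convex boundary, such that $g$ is the induced metric on the past boundary and $g^*$ is the third fundamental form of the future boundary. If the ranges of the two curvatures are disjoint, such a structure exists if and only if the metric of larger curvature dominates the other, and it is unique.
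\end{cor}

By \eqref{quake}, Theorem \ref{core} is also a statement about earthquakes.

\begin{cor}
Given $m\in\T$ and $\lambda\in\ML$, the equation $E_r^{\mu}\circ E_r^{2\lambda}\circ E_r^{\mu}(m)=m$ has a solution $\mu\in\ML$ if and only if $m\succ\lambda$. The solution is unique.
\end{cor}

\section{Surfaces on opposite sides of the convex core}\label{sec:opposite}

\begin{prop}\label{opposite}
If $\Sigma_-$ is future-convex and $\Sigma_+$ is past-convex in $M$, then $L(\Sigma_-)\cap L(\Sigma_+)=0$.
\end{prop}

\begin{proof}
Suppose that $v\ne0$ lies in the intersection. It gives maps $Y$ on both $\tilde\Sigma_-$ and $\tilde\Sigma_+$, and we may assume that they have the same cocycle $c$. We will build from $Y$ a map of the plane of degree $1$, with non-negative Jacobian, that covers an open set twice.

\smallskip\noindent\emph{Step 1: a convex function.}
Use coordinates in which $\langle X,X\rangle=X_1X_2-X_0X_3$, and the affine chart $X=(1,x,y,w)$. In this chart $AdS_3$ is $\{\zeta>0\}$, where $\zeta=w-xy$, and $G$ acts on $\{\zeta=0\}$ by M\"obius maps in $x$ and $y$.

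Length functions give local coordinates on $\T$. So there is $\gamma\in\Gamma$ for which $v$ changes the translation length of $\rho_l(\gamma)$ or of $\rho_r(\gamma)$. We arrange that $\gamma$ acts by
\[
(x,y,w)\mapsto(r_1x,\,r_2y,\,r_1r_2w),\qquad r_1,r_2>1 .
\]
Then $\Lambda$ contains the origin and the point $p$ represented by $e=(0,0,0,1)$. The rest of $\Lambda$ projects onto the graph $\Lambda_0\subset\R^2$ of an increasing homeomorphism of $\R$.

The lifted slab between $\Sigma_-$ and $\Sigma_+$ lies in the chart. Its closure is convex, is contained in $\{w\ge xy\}$, and has $p$ as a point at infinity. Hence it is the epigraph of a convex function $w(x,y)$. The axis of $\gamma$ is the vertical ray over the origin, and it lies in the interior of the slab. So the domain of $w$ contains a neighbourhood of $0$, and by $\gamma$-invariance it is all of $\R^2$.

We use the graph of $w$ to identify $\R^2\setminus\Lambda_0$ with $\tilde\Sigma_-\cup\tilde\Sigma_+$. There $w$ is smooth and $D^2w>0$. Since $\Lambda$ contains no segment, $w$ is strictly convex on $\R^2$.

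\smallskip\noindent\emph{Step 2: a map with non-negative Jacobian.}
With $X=(1,x,y,w(x,y))$, define $F=(F_1,F_2)$ on $\R^2\setminus\Lambda_0$ by
\[
F_1\,dx+F_2\,dy=2\langle YX,dX\rangle .
\]
Since $dY\,X=0$, we have $\partial_iF_j=2\langle Y\partial_iX,\partial_jX\rangle+2\langle YX,e\rangle\,w_{ij}$. The first term is skew-symmetric. Thus
\begin{equation}\label{jac}
DF=f\,D^2w+\theta J,\qquad\det DF=f^2\det D^2w+\theta^2\ge0,
\end{equation}
where $f=2\langle YX,e\rangle$, $\theta$ is a function, and $J$ is the rotation by $\pi/2$.

Write $Y=(Y_l\,\partial_x,\,Y_r\,\partial_y)$, where $Y_l,Y_r$ are quadratic polynomials whose coefficients depend on the point of the surface. Checking on the basis $1,x,x^2$ and on $1,y,y^2$ gives
\begin{equation}\label{formula}
\begin{aligned}
F_1&=Y_r(y)+\tfrac12\big(Y_l'(x)+Y_r'(y)\big)\zeta_x-\tfrac12\zeta\,Y_l'',\\
F_2&=Y_l(x)+\tfrac12\big(Y_l'(x)+Y_r'(y)\big)\zeta_y-\tfrac12\zeta\,Y_r''.
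\end{aligned}
\end{equation}
Adding constants to $Y_l,Y_r$ adds a constant to $F$. Call $Z=(l_1x\partial_x,\,l_2y\partial_y)\in\mathfrak g$ a \emph{linear} field. Adding $Z$ to $Y$ adds to $F$ the map
\[
F_Z(z)=\tfrac12(l_1+l_2)\,\nabla w(z)+\tfrac12(l_1-l_2)\,Jz,\qquad z=(x,y).
\]

\smallskip\noindent\emph{Step 3: extension across $\Lambda_0$.}
Choose continuous maps $\pi_l,\pi_r$ from $\tilde\Sigma_\pm$ to the upper half-plane, equivariant under $\rho_l,\rho_r$. They are quasi-isometries, and they extend to $\Lambda$ as its two projections. Write $\pi_l(s)=x'+ia$ and $\pi_r(s)=y'+ib$. We claim that at the point $s$,
\begin{equation}\label{scale}
|x-x'|\le Ca,\quad|y-y'|\le Cb,\quad\zeta\le Cab,\quad|\zeta_x|\le Cb,\quad|\zeta_y|\le Ca .
\end{equation}
For $(s,p')\in\tilde\Sigma_\pm\times\Lambda$, let $k\in G$ send $(i,i)$ to $(\pi_l(s),\pi_r(s))$ and $p$ to $p'$. The point $k^{-1}s$ lies in the chart, and the tangent plane of $k^{-1}\tilde\Sigma_\pm$ there is not vertical. Its five coordinates $(x,y,\zeta,\zeta_x,\zeta_y)$ are continuous $\Gamma$-invariant functions of $(s,p')$, so they are bounded. For $p'=p$ we have $k(x,y,\zeta)=(x'+ax,\,y'+by,\,ab\zeta)$. This proves \eqref{scale}.

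Next we estimate $Y_l$. At the point $x'+ia$, measure a quadratic polynomial $q$ by
\[
\|q\|=a^{-1}|q(x')|+|q'(x')|+a|q''| .
\]
This norm is uniformly comparable to a $PSL(2,\R)$-invariant one. Choose a smooth map $Y^0$ from the half-plane to $\mathfrak{sl}(2,\R)$ with the same equivariance as $Y_l$. By cocompactness, $\|Y_l-Y^0\circ\pi_l\|$ is bounded, and so is $\|dY^0\|$ on hyperbolic unit vectors. Integrate $dY^0$ along vertical lines. We find that $\xi(x')=\lim_{a\to0}Y^0(x'+ia)(x')$ exists and that, for $x'$ bounded and $a$ small,
\[
|Y_l''|\le C/a,\qquad|Y_l'(x)|\le C|\log a|,\qquad|Y_l(x)-\xi(x')|\le Ca|\log a| .
\]
Comparing $Y^0$ at the points $x_1+ia$ and $x_2+ia$, with $a=|x_1-x_2|$, gives $|\xi(x_1)-\xi(x_2)|\le Ca|\log a|$. The function $\xi$ is the same for both surfaces. The same estimates hold for $Y_r$, with $b$ in place of $a$ and a function $\eta$ in place of $\xi$.

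Near a point of $\Lambda_0$, both $|\log a|$ and $|\log b|$ are comparable to the distance from $s$ to a base point. Hence \eqref{formula} and \eqref{scale} show that $F$ and $\nabla w$ extend continuously to $\R^2$, with
\[
F(x,y)=(\eta(y),\xi(x)),\qquad\nabla w(x,y)=(y,x)\qquad\text{on }\Lambda_0 .
\]
The curve $\Lambda_0$ is Lipschitz, and $F+F_Z$ is locally $\frac34$-H\"older on it. So $(F+F_Z)(\Lambda_0)$ has measure zero for every linear field $Z$.

\smallskip\noindent\emph{Step 4: the degree.}
After adding a constant element of $\mathfrak g$ to $Y$, we may assume that $c(\gamma)=Z_0$ is linear. By the choice of $\gamma$, $Z_0\neq0$. Let $Z$ be any linear field and put $\hat F=F+F_Z$. Linear fields are $\gamma$-invariant, so the equivariance of $Y$ gives
\[
\hat F(\gamma^nz)=\operatorname{diag}(r_2^n,r_1^n)\,\big(\hat F(z)+nF_{Z_0}(z)\big).
\]
Strict convexity and $\nabla w(0)=0$ give $z\cdot\nabla w(z)>0$ for $z\ne0$. So, for every non-zero linear field $Z'$, the map $F_{Z'}$ does not vanish on the unit circle $\mathcal C$. Its winding number does not depend on $Z'$, and it is $1$ for $F_{Z'}=Jz$. Therefore, for $n$ large, the curve $\hat F(\gamma^n\mathcal C)$ winds once around any given point.

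By Step 3 and Sard's theorem, almost every point is a regular value of $\hat F$ with no preimage on $\Lambda_0$. By \eqref{jac}, all preimages of such a point count positively. The curves $\gamma^n\mathcal C$ exhaust the plane, so \emph{almost every point has exactly one preimage under $\hat F$}.

\smallskip\noindent\emph{Step 5: conclusion.}
Since $v\ne0$, there is an open set $U\subset\R^2\setminus\Lambda_0$ on which $dY\ne0$. For distinct $z_1,z_2\in U$ we have $(z_1-z_2)\cdot(\nabla w(z_1)-\nabla w(z_2))>0$. So there is a unique linear field $Z(z_1,z_2)$ for which $\hat F(z_1)=\hat F(z_2)$. By \eqref{jac}, for each $z$ there is also a unique linear field $Z(z)$ for which the Jacobian of $\hat F$ vanishes at $z$. Both fields depend continuously on the points.

If $Z(z_1,z_2)$ differed from both $Z(z_1)$ and $Z(z_2)$, an open set of values would have two preimages, contrary to Step 4. So one of the two equalities holds on an open set of pairs, say $Z(z_1,z_2)=Z(z_1)$. Fixing $z_1$, we see that $F+F_{Z(z_1)}$ is constant on an open set $U'\subset U$. After adding a constant element of $\mathfrak g$ to $Y$, we get $F=0$ on $U'$, and then $f=0$ there by \eqref{jac}. Thus $YX$ is orthogonal to $X,\partial_xX,\partial_yX$ and $e$, so it vanishes. Differentiating, $Y\,dX=0$. A skew-symmetric map of $\R^{2,2}$ with a three-dimensional kernel is zero. So $Y=0$ on $U'$, which contradicts $dY\ne0$.
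\end{proof}

\begin{cor}\label{dirichlet}
For metrics $g,k$ of curvature less than $-1$, there is exactly one triple $(M,\Sigma_-,\Sigma_+)$ in which $\Sigma_-$ is future-convex with metric $g$ and $\Sigma_+$ is past-convex with metric $k$. It varies smoothly with $g$.
\end{cor}

\begin{proof}
The space of such metrics is path connected \cite[Lemma 2.3]{LS}. When one metric moves along a path, the set of solutions is compact \cite[Proposition 5.13]{Tam}. All solutions are transverse intersections by Proposition \ref{opposite}, so their number is constant. It equals $1$ for the pair considered in \cite[Section 7]{Tam}. Smoothness follows from the implicit function theorem.
\end{proof}

\section{Some properties of nested surfaces}\label{sec:nested}

\begin{prop}\label{transverse}
Let $\Sigma',\Sigma$ be future-convex, with $\Sigma'$ strictly in the past of $\Sigma$. Let $P=L(\Sigma_+)$ for some past-convex $\Sigma_+$, and let $E$ be a Lagrangian complement of $P$. Then $L(\Sigma')$ and $L(\Sigma)$ are the graphs of maps $A',A:E\to P$ with $A'<A$. In particular $L(\Sigma')\cap L(\Sigma)=0$.
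\end{prop}

\begin{proof}
Join the two surfaces by Lemma \ref{interp}. By Proposition \ref{opposite}, every subspace along this family is transverse to $P$. Apply Lemma \ref{mono}.
\end{proof}

The next lemma keeps all these subspaces uniformly away from $P$.

\begin{lemma}\label{cone}
Let $P_1,P_2,P_3$ be the subspaces of three past-convex surfaces of constant curvature, listed from past to future. Then $T_M\GH=P_1\oplus P_3$. The quadratic form
\[
q(v_1+v_3)=\omega(v_1,v_3),\qquad v_1\in P_1,\ v_3\in P_3,
\]
is positive definite on $P_2$, and negative definite on $L(\Sigma)$ for every future-convex surface $\Sigma$.
\end{lemma}

\begin{proof}
Choose a Lagrangian complement $E$ of $L(\Sigma)$. By Proposition \ref{opposite} and Lemma \ref{mono}, the $P_j$ are graphs of maps $A_j:E\to L(\Sigma)$ with $A_1<A_2<A_3$. This gives the splitting. For $v_j=u_j+A_ju_j$ we find
\[
q(v_1+v_3)=(A_3-A_1)(u_1,u_3).
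\]
If $v_1+v_3\in L(\Sigma)$, then $u_3=-u_1$, so $q$ is negative definite there. If $v_1+v_3\in P_2$, then $(A_2-A_1)u_1=(A_3-A_2)u_3$, and therefore $q=(A_2-A_1)(u_1,u_1)+(A_3-A_2)(u_3,u_3)$.
\end{proof}

We now turn to global uniqueness. Let $R$ be the slab of Corollary \ref{dirichlet}, put $H=\tr B$, and define
\[
\mathcal A(g,k)=2\int_{\Sigma_-}H\,dA-2\int_{\Sigma_+}H\,dA-4\operatorname{Vol}(R).
\]
This is the Einstein--Hilbert action of $R$ with its boundary term. It depends only on the isotopy classes of $g$ and $k$. When $k$ is fixed, its first variation is given by the Schl\"afli formula \cite{York,RS}:
\begin{equation}\label{schlafli}
\delta\mathcal A=\int_{\Sigma_-}\langle Hg-\II,\delta g\rangle\,dA .
\end{equation}

\begin{prop}\label{unique}
A pair $(g,g')$ has at most one nested realisation.
\end{prop}

\begin{proof}
Let $(M_j,\Sigma_j,\Sigma_j')$, for $j=0,1$, be nested realisations. Let $k_j$ be the metric of some past-convex surface in $M_j$. Join $\Sigma_0'$ to $\Sigma_0$ by a forward family in $M_0$, with metrics $g_t$, shape operators $B_t$ and speeds $\psi_t$. Thus $g_0=g'$, and $g_1$ is isotopic to $g$.

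Let $B_{t,k}$ be the shape operator of the future-convex surface in the solution with data $(g_t,k)$. By the Gauss equation, $\det B_{t,k}=\det B_t=:D_t$. By \eqref{flow} and \eqref{schlafli},
\begin{align*}
\frac{d}{dt}\mathcal A(g_t,k)&=2\int_S\psi_t\big(\tr B_{t,k}\tr B_t-\tr(B_{t,k}B_t)\big)\,dA_t\\
&=2\int_S\psi_tD_t\tr(B_t^{-1}B_{t,k})\,dA_t\ \ge\ 4\int_S\psi_tD_t\,dA_t .
\end{align*}
Indeed, the eigenvalues of $B_t^{-1}B_{t,k}$ are positive and have product $1$. Equality holds exactly when $B_{t,k}=B_t$, and this is the case for $k=k_0$ by Corollary \ref{dirichlet}. Integrating in $t$,
\[
\mathcal A(g,k_1)-\mathcal A(g',k_1)\ \ge\ \mathcal A(g,k_0)-\mathcal A(g',k_0).
\]
Exchanging the two realisations gives the opposite inequality. So equality holds, and $B_{t,k_1}=B_t$ for all $t$. At $t=0$ this says that $\Sigma_1'$ and $\Sigma_0'$ have the same embedding data. At $t=1$ it says the same of $\Sigma_1$ and $\Sigma_0$.
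\end{proof}

\section{Compactness}\label{sec:compact}

We use the following estimate, stated with time reversed.

\begin{lemma}[{\cite[Proposition 5]{Diallo}}]\label{diallo}
For every compact set $\mathcal K\subset\T$ and every $\epsilon>0$, there is $C>0$ such that, if $m_-\in\mathcal K$ and $\ell_{m_-}(\lambda_-)\ge C$, then $\ell_{m_+}(\lambda_-)\le\epsilon\,\ell_{m_-}(\lambda_-)$.
\end{lemma}

\begin{prop}\label{proper}
Let $\mathcal K\subset\T$ be compact and let $c<1$. The set of $M\in\GH$ such that $m_-\in\mathcal K$ and $i(\lambda_+,\cdot)\le c\,\ell_{m_-}$ on $\ML$ is compact.
\end{prop}

\begin{proof}
The set is closed. Since $(m_-,\lambda_-)$ are global coordinates, it is enough to bound $\ell_{m_-}(\lambda_-)$. An earthquake along $\lambda$ changes the length of $\nu$ by at most $i(\lambda,\nu)$ \cite{Kerckhoff}, and in particular it preserves the length of $\lambda$. So \eqref{quake} gives
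\[
\ell_{m_-}(\lambda_-)=\ell_{h_l}(\lambda_-)\le\ell_{m_+}(\lambda_-)+i(\lambda_+,\lambda_-)\le\ell_{m_+}(\lambda_-)+c\,\ell_{m_-}(\lambda_-).
\]
Now apply Lemma \ref{diallo} with $\epsilon<1-c$.
\end{proof}

\begin{prop}\label{compact}
Let $(g_t,g_t')_{t\in[0,1]}$ be a smooth path of pairs of metrics with curvature less than $-1$, such that $g_t\succ g_t'$ for all $t$. Then the realisations of all these pairs form a compact set.
\end{prop}

\begin{proof}
The space of projective measured laminations is compact, so there is $c<1$ with $\ell_{g_t'}\le c\,\ell_{g_t}$ for all $t$. For any realisation, nested or not, Corollary \ref{lengths} gives
\[
i(\lambda_+,\cdot)\le\ell_{g_t'}\le c\,\ell_{g_t}\le c\,\ell_{m_-}.
\]
The last inequality bounds $\ell_{m_-}$ from below by a fixed multiple of the length function of a fixed hyperbolic metric. Hence $m_-$ stays in a compact set (see \cite[Lemma 5.11]{Tam}). By Proposition \ref{proper}, so does $M$. The two embeddings then stay in a compact set by the properness in Theorem \ref{tam}.
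\end{proof}

\section{Proof of the main results}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{smooth}]
Part (ii) follows from Proposition \ref{unique} and Corollary \ref{lengths}. If $\max K_{g'}<\kappa<\min K_g$, then in any realisation $\Sigma_\kappa$ separates $\Sigma'$ from $\Sigma$, so the realisation is nested. Thus (iii) follows from (i) and (ii).

To prove (i), we start from a particular case. Let $h$ be a hyperbolic metric and let $0<\epsilon<1$. The pair $(h/2,\,\epsilon h/2)$ is realised by two umbilical surfaces in the Fuchsian manifold defined by $h$. The two curvatures are distinct constants, so all realisations are nested, and there is no other by (ii). This realisation is a transverse intersection by Lemma \ref{lag} and Proposition \ref{transverse}.

Now let $g\succ g'$. Choose paths from $g$ and from $g'$ to $h/2$ among metrics of curvature less than $-1$. First shrink $g'$ to $\epsilon g'$. Then follow the two paths, with the second one scaled by $\epsilon$. For $\epsilon$ small, this gives a path $(g_t,g_t')$ from $(g,g')$ to $(h/2,\epsilon h/2)$ along which $g_t\succ g_t'$. Consider the holonomy map
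\[
\Psi:\ W=\bigcup_{t\in[0,1]}I(S,g_t)^-\times I(S,g_t')^-\longrightarrow\GH\times\GH .
\]
The manifold $W$ has dimension $2d+1$, and the diagonal $\Delta$ has codimension $2d$. By Proposition \ref{compact}, $\Psi^{-1}(\Delta)$ is compact.

Suppose that $(g,g')$ has no realisation. Then $\Psi|_{\partial W}$ is transverse to $\Delta$, with exactly one intersection point. Perturb $\Psi$ on a compact subset of the interior of $W$ to make it transverse everywhere. The preimage of $\Delta$ becomes a compact $1$-manifold with exactly one boundary point, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{core}]
The map $\Phi$ is continuous, and its image lies in $\mathcal U$ by Corollary \ref{lengths}. The set $\mathcal U$ is open, and it retracts onto $\T\times\{0\}$ by scaling $\lambda$. By Proposition \ref{proper}, $\Phi:\GH\to\mathcal U$ is proper. It remains to show that $\Phi$ is locally injective. It is then a local homeomorphism by invariance of domain, hence a covering of a contractible space by a connected one, hence a homeomorphism.

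Let $f_\kappa(M)\in\T$ be the hyperbolic metric homothetic to that of $\Sigma_\kappa$, and put $L_\kappa(M)=L(\Sigma_\kappa)$. A vector in $\ker df_\kappa$ induces, after reparameterisation, an isometric variation of $\Sigma_\kappa$. So $\ker df_\kappa\subset L_\kappa$. Counting dimensions, $f_\kappa$ is a submersion with kernel $L_\kappa$.

\smallskip\noindent\emph{Uniform transversality.}
Fix $M_0\in\GH$ and $\kappa_1<\kappa_0<\kappa_2<-1$. Define $P_1,P_2,P_3$ as in Lemma \ref{cone}, using three fixed curvatures. Decompose tangent vectors at $M$ as $u+p\in L_{\kappa_0}\oplus P_2$. These subspaces, and the form $q$, depend continuously on $M$. So there are $R,\epsilon>0$ such that, for $M$ near $M_0$ and $u+p\in L_\kappa(M)$,
\begin{equation}\label{cones}
|p|\le R|u|,\qquad
\begin{cases}\omega(u,p)\ge\epsilon|u|^2&\text{if }\kappa\ge\kappa_2,\\ \omega(u,p)\le-\epsilon|u|^2&\text{if }\kappa\le\kappa_1.\end{cases}
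\end{equation}
The first bound holds because the closed cone $\{q\le0\}$ contains every $L_\kappa$ and meets $P_2$ only at $0$. The other two hold because, by Proposition \ref{transverse}, $L_\kappa$ is the graph of a form that increases strictly with $\kappa$ and vanishes at $\kappa_0$.

Take a chart around $M_0$ with values in $T_{M_0}\GH$ and with differential the identity at $M_0$. After shrinking the chart and changing $R$ and $\epsilon$, the inequalities \eqref{cones} hold for the constant splitting and the constant form $\omega$ at $M_0$. Choose a box $U=\{|u|<r,\ |p|<4Rr\}$ that is relatively compact in the chart, and let $U'=\{|u|<r,\ |p|<Rr\}$.

\smallskip\noindent\emph{Passing to the limit.}
Let $M\in U'$ and $\kappa\ge\kappa_2$. By \eqref{cones}, the fibre of $f_\kappa$ through $M$ contains the graph of an $R$-Lipschitz map $p=\varphi_\kappa(u)$, defined on $\{|u|<r\}$ and passing through $M$. Integrating along segments gives
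\begin{equation}\label{strong}
\omega\big(u-u',\varphi_\kappa(u)-\varphi_\kappa(u')\big)\ge\epsilon|u-u'|^2 .
\end{equation}
Along a sequence $\kappa\to-1$, these maps converge uniformly to a map $\varphi$ that still satisfies \eqref{strong}. The length spectrum of $\Sigma_\kappa$ is constant on the graph of $\varphi_\kappa$, and the convergence in Theorem \ref{limits} is locally uniform. So the graph of $\varphi$ lies in the level set of $m_-$ through $M$.

This level set is homeomorphic to $\ML\cong\R^d$. By invariance of domain, the graph of $\varphi$ is open in it. The graph is also closed in $U$. It therefore contains every point that can be joined to $M$ by a path in $U$ along which $m_-$ is constant.

The same argument applies as $\kappa\to-\infty$, since the level sets of $\lambda_+$ are homeomorphic to $\T\cong\R^d$. It gives a graph through $M$ that contains every point joined to $M$ by a path in $U$ along which $\lambda_+$ is constant. On this graph the left-hand side of \eqref{strong} is at most $-\epsilon|u-u'|^2$.

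\smallskip\noindent\emph{Local injectivity.}
Both $(m_-,\lambda_-)$ and $(m_+,\lambda_+)$ are topological coordinates on $\GH$. So $M_0$ has a neighbourhood $V\subset U'$ with the following property: any two points of $V$ with the same $m_-$, or with the same $\lambda_+$, are joined in $U$ by a path in that level set. Let $(u,p),(u',p')\in V$ have the same image under $\Phi$. Then they lie on both graphs, and
\[
\epsilon|u-u'|^2\le\omega(u-u',p-p')\le-\epsilon|u-u'|^2 .
\]
Hence $u=u'$, and then $p=p'$.
\end{proof}

\begin{oss}
When the ranges of the two curvatures overlap, Theorem \ref{smooth} leaves two questions open. We do not know whether $g\succ g'$ forces uniqueness among realisations in which the two surfaces cross. Nor do we characterise the pairs whose realisation can be chosen nested.
\end{oss}

\end{document}
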